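\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmone}{Theorem 1.1}
\newtheorem*{thmtwo}{Theorem 1.2}

\newcommand{\Mod}{\mathrm{Mod}(S)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Free groups generated by three Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any three curves on a surface can be reduced by a greedy procedure that preserves the group generated by their Dehn twists. We prove that if the reduced curves pairwise meet at least three times, then, outside a finite list of intersection numbers independent of the surface, this group is free of rank three and undistorted in $\Mod$.
\end{abstract}

\maketitle

\section{Introduction}

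In \cite{I} and \cite{HT}, Ishida and Hamidi-Tehrani show that two Dehn twists generate a free group of rank two exactly when their curves meet at least twice. Otherwise the twists commute or satisfy the braid relation. Determining the group generated by \textit{three} Dehn twists is an open problem; see \cite[Section 3.5]{FM} and \cite{Ma}. Freeness is known under additional hypotheses on the complementary regions \cite{Hu} or on the relative sizes of the intersection numbers \cite{HT}, and the torus can be treated with matrices \cite{Sc, Ko}. In this paper we give a criterion, valid on every surface, that restricts neither the complementary regions nor the ratios of the intersection numbers.

Let $S$ be an orientable surface of finite type with $\chi(S)<0$. A \textit{curve} is an isotopy class of essential simple closed curves, $i(\cdot,\cdot)$ is geometric intersection number, and $T_a$ is the Dehn twist about $a$. Given curves $a,b,c$, let $G=\langle T_a,T_b,T_c\rangle$. Large intersection numbers alone do not make $G$ free of rank three, as the example $c=T_b^k(a)$ shows, so we first normalize the triple.

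A \textit{move} replaces one of the three curves by its image under a power of the twist about another. Moves do not change $G$. A triple is \textit{reduced} if no move decreases the sum of its three intersection numbers. Every triple can be brought to reduced form by a finite greedy search (Lemma \ref{lem: reduce}).

\begin{thm}\label{thm: free}
Let $a,b,c$ be a reduced triple of curves in $S$ with pairwise intersection numbers $x\le y\le z$. Suppose that $x\ge 8$, or that $x\ge 3$ and $z\ge 40$. Then $T_a,T_b,T_c$ are a basis of a free group of rank three.
\end{thm}

In particular, whenever three Dehn twists satisfy a nontrivial relation, on any surface, greedy reduction produces two generators whose curves meet at most seven times.

The closest earlier result is the criterion of Hamidi-Tehrani \cite{HT}, whose hypotheses for three curves imply $z\le xy/6$. It therefore never applies when $x\le5$, nor when $z$ is large compared with $xy$. Reduced triples of the latter kind are plentiful. For example, take $c=\phi^n(a)$, where $\phi$ is pseudo-Anosov on the complement of $b$ and $n$ is large, and reduce. Theorem \ref{thm: free} has no upper bound on $z$.

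Theorem \ref{thm: free} does not complete the classification of groups generated by three twists. It leaves out the reduced triples with $3\le x\le7$ and $z\le39$, whose regular neighborhoods fall into finitely many topological types. It also says nothing about $x\le2$. When $x\le1$ the three twists satisfy a relation, so for the question of whether they form a free basis, the only infinite family left is $x=2$. We do not know whether the conclusion holds for $x=2$ and all sufficiently large $z$.

Our second result describes how these groups sit inside the mapping class group.

\begin{thm}\label{thm: undistorted}
Under the hypotheses of Theorem \ref{thm: free}, $G$ is undistorted in $\Mod$. In particular, the membership problem for $G$ in $\Mod$ is solvable.
\end{thm}

Sufficiently high powers of finitely many Dehn twists generate a right-angled Artin group by Koberda \cite{K}, and Runnels \cite{R} and Seo \cite{Seo} give effective versions. The exponents there depend on the curves, whereas we take no powers at all.

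The lower bound on $x$ is automatic for some natural classes of curves.

\begin{cor}\label{cor: johnson}
Let $S$ be closed of genus at least $2$.
\begin{enumerate}
\item Any three curves in one orbit of the Johnson kernel have twists generating a free group, unless moves take them to a triple with all intersection numbers less than $40$.
\item There is an integer $k$, independent of $S$, such that any three curves in one orbit of the $k$th term of the Johnson filtration have twists generating a free group.
\end{enumerate}
\end{cor}

\subsection{Plan of the paper}
Section 2 collects the tools we use. Theorem \ref{thm: free} is proved in section 3 and Theorem \ref{thm: undistorted} in section 4. In section 5 we deduce Corollary \ref{cor: johnson} from a statement about arbitrary normal subgroups.

\section{Background}

\subsection{Twists and intersection numbers}
The proof of Theorem \ref{thm: free} rests on the following classical inequality.

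\begin{thm}[Proposition 3.4 of \cite{FM}]\label{thm: twist}
For all curves $v,\gamma,u$ and all $n\in\mathbb{Z}$,
\begin{equation*}
\bigl|\, i(T_v^n(\gamma),u)-|n|\,i(\gamma,v)\,i(v,u)\,\bigr|\le i(\gamma,u).
\end{equation*}
\end{thm}

\subsection{Reduced triples}

\begin{lemma}\label{lem: reduce}
Any triple of curves can be taken to a reduced triple by a finite, computable sequence of moves. The two triples generate the same group.
\end{lemma}

\begin{proof}
Replacing $a$ by $T_b^k(a)$ replaces $T_a$ by $T_b^kT_aT_b^{-k}$, so the group is unchanged. Of the three intersection numbers, only $i(a,c)$ can change. If it decreases, then $i(a,b)\,i(b,c)>0$, and Theorem \ref{thm: twist} gives
\begin{equation*}
|k|\,i(a,b)\,i(b,c)<2\,i(a,c).
\end{equation*}
So there are finitely many moves to test at each stage. The process stops because the sum of the intersection numbers is a nonnegative integer.
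\end{proof}

\subsection{Annular projections}
This subsection is only needed for Theorem \ref{thm: undistorted}. We follow \cite{MM}. The projection of a curve $\gamma$ to the annulus about a curve $v$ is the set of lifts of $\gamma$ that cross the core of the annular cover of $S$ corresponding to $v$. The distance between two distinct such arcs is one more than the number of times they cross. We write $d_v(\cdot,\cdot)$ for the diameter of the union of two projections. It satisfies the triangle inequality, and $d_{g(v)}(g\,\cdot,g\,\cdot)=d_v(\cdot,\cdot)$ for $g\in\Mod$.

Let $\mu$ be a finite set of curves containing a complete clean marking. It has nonempty projection to every annulus, and there is a constant $D_0$ such that for all $v$ and $n$,
\begin{equation}\label{eq: annular}
d_v(\mu,\mu)\le D_0,\qquad d_v(\mu,T_v^n\mu)\ge |n|-D_0.
\end{equation}
Let $|g|$ denote word length with respect to a fixed finite generating set of $\Mod$. We need only the annular part of one direction of the Masur--Minsky distance formula.

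\begin{thm}[Theorem 6.12 of \cite{MM}]\label{thm: MM}
There are constants $K,L>0$ such that for all $g\in\Mod$,
\begin{equation*}
\sum_{v\,:\,d_v(\mu,g\mu)\ge L} d_v(\mu,g\mu)\le K|g|+K .
\end{equation*}
\end{thm}

The next estimate is standard.

\begin{lemma}\label{lem: collar}
Let $u,v$ be curves with $i(u,v)>0$. There is a constant $D_1$ such that every curve $\gamma$ with $i(\gamma,v)>0$ satisfies
\begin{equation*}
d_v(\gamma,u)\le \frac{i(\gamma,u)}{i(\gamma,v)}+D_1 .
\end{equation*}
\end{lemma}

\begin{proof}
We may assume $\gamma\neq u$. Realize all curves as geodesics in a fixed hyperbolic metric. Let $N$ be an embedded metric collar of $v$, which we identify with a neighborhood of the core of the annular cover.

In $\mathbb{H}^2$, a geodesic crossing a lift $\tilde v$ of $v$ leaves the collar of $\tilde v$ along two rays. The orthogonal projection of each ray to $\tilde v$ has length bounded in terms of the width of $N$. Hence there is a constant $D'$ such that two distinct geodesics crossing the core of the annular cover meet at most $D'$ times outside $N$.

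Fix a lift $\tilde u$ of $u$ crossing the core. There are $i(\gamma,v)$ disjoint lifts of $\gamma$ crossing the core, and each meets $\tilde u$ at least $d_v(\gamma,u)-3$ times. The crossings inside $N$ project to distinct points of $\gamma\cap u$. So $i(\gamma,u)\ge (d_v(\gamma,u)-3-D')\,i(\gamma,v)$.
\end{proof}

\section{Proving Theorem 1.1}

\subsection{Leading curves}
We restate the theorem.

\begin{thmone}
Let $a,b,c$ be a reduced triple of curves in $S$ with pairwise intersection numbers $x\le y\le z$. Suppose that $x\ge 8$, or that $x\ge 3$ and $z\ge 40$. Then $T_a,T_b,T_c$ are a basis of a free group of rank three.
\end{thmone}

As in \cite{I, HT}, we apply a word to a curve one syllable at a time and track intersection numbers using Theorem \ref{thm: twist}. The difficulty is that when $i(a,c)$ is large, the error term for a twist about $b$ can exceed the main term. So we never estimate the effect of a power of $T_b$ lying between a twist about $a$ and a twist about $c$. We absorb it into the test curve, and reducedness supplies the missing lower bound.

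Label the curves so that $i(a,c)=z$, and define two \textit{families}
\begin{equation*}
\A=\{T_b^k(a)\mid k\in\mathbb{Z}\},\qquad \C=\{T_b^k(c)\mid k\in\mathbb{Z}\}.
\end{equation*}
We call two curves \textit{opposite} if one lies in $\A$ and the other in $\C$. For $v\in\A\cup\C$ let $p(v)=i(v,b)$, which is $x$ or $y$ and depends only on the family of $v$. Since the triple is reduced,
\begin{equation}\label{eq: opposite}
i(u,v)\ge z\ge \max\{p(u),p(v)\}\qquad\text{whenever $u$ and $v$ are opposite.}
\end{equation}

We choose a constant $\theta$ and a function $\e$ according to the hypothesis. If both hypotheses hold, either choice will do.

\medskip
\textbf{Case 1}: $x\ge8$. Let $\theta=2$ and $\e(p)=5/8$.

\textbf{Case 2}: $x\ge3$ and $z\ge40$. Let $\theta=1.1$ and $\e(p)=1-2.4/p$.
\medskip

In both cases let $M(p)=(p+\theta)/\e(p)$.

\begin{lemma}\label{lem: numbers}
For $p\in\{x,y\}$ we have
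\begin{equation*}
p-\theta\ge1.9,\qquad \frac{p-\theta}{\theta}\ge1.7,\qquad \frac{2.4}{p}\le 1-\e(p)\le0.8,\qquad M(p)\le\theta z .
\end{equation*}
In case 1 we also have $M(p)\le 2p$.
\end{lemma}

\begin{proof}
The first three assertions are immediate. In case 1, $M(p)=8(p+2)/5\le2p\le\theta z$ because $p\ge8$. In case 2,
\begin{equation*}
M(p)=p+3.5+\frac{8.4}{p-2.4}
\end{equation*}
is convex on $[3,z]$, with $M(3)=20.5$ and $M(z)<z+4$. Both values are at most $1.1z$ because $z\ge40$.
\end{proof}

Let $v\in\A\cup\C$ and $t>0$. We say that a curve $\gamma$ is \textit{led by $v$ with weight $t$} if the following hold:
\begin{enumerate}
\item[(L1)] $i(\gamma,v)\le t$;
\item[(L2)] $t\le i(\gamma,b)\le (p(v)+\theta)\,t$;
\item[(L3)] $i(\gamma,u)\ge \e(p(v))\,t\,i(v,u)$ for every $u$ opposite to $v$.
\end{enumerate}
Informally, $\gamma$ meets our test curves roughly as $t$ parallel copies of $v$ would. Each $v\in\A\cup\C$ is led by itself with weight $1$. If $\gamma$ is led by $v$, then $T_b^k(\gamma)$ is led by $T_b^k(v)$ with the same weight.

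\begin{lemma}\label{lem: enter}
Suppose $\gamma$ is led by $v'$, and let $v$ be opposite to $v'$. Then $i(\gamma,v)>0$,
\begin{equation*}
i(\gamma,b)\le\theta\, i(\gamma,v),
\end{equation*}
and for every $u$ opposite to $v$,
\begin{equation*}
i(\gamma,u)\le \bigl(1-\e(p(v))\bigr)\,i(\gamma,v)\,i(v,u).
\end{equation*}
\end{lemma}

\begin{proof}
Let $t$ be the weight, and write
\begin{equation*}
p=p(v),\quad q=p(v'),\quad \alpha=i(\gamma,v),\quad \beta=i(\gamma,b),\quad Z=i(v',v),\quad Z'=i(v,u).
\end{equation*}
By \eqref{eq: opposite} we have $Z,Z'\ge z$. Conditions (L3) and (L2), together with Lemma \ref{lem: numbers}, give
\begin{equation}\label{eq: tbeta}
0<t\le\frac{\alpha}{\e(q)Z},\qquad \beta\le\frac{M(q)\,\alpha}{Z}\le\theta\alpha .
\end{equation}
This proves the first two assertions.

The curves $u$ and $v'$ lie in the same family, so $u=T_b^l(v')$ for some $l\in\mathbb{Z}$. Apply Theorem \ref{thm: twist} to this twist, testing first against $v$ and then against $\gamma$. Using (L1) in the second application, we get
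\begin{equation}\label{eq: l}
|l|\,pq\le Z+Z',\qquad i(\gamma,u)\le t+|l|\,q\beta .
\end{equation}
Combining \eqref{eq: tbeta} and \eqref{eq: l},
\begin{equation*}
\frac{i(\gamma,u)}{\alpha Z'}\le \frac{1}{\e(q)ZZ'}+E,
\qquad\text{where}\qquad
E=\frac{|l|\,q\,M(q)}{ZZ'}\le\frac{M(q)}{p}\Bigl(\frac1Z+\frac1{Z'}\Bigr).
\end{equation*}
It remains to show that the two terms sum to at most $1-\e(p)$.

\textbf{Case 1}: The first term is at most $8/(5\cdot64)=1/40$. If $l=0$ then $E=0$. Otherwise \eqref{eq: l} shows that the larger of $Z,Z'$ is at least $pq/2$, and by \eqref{eq: opposite} the smaller is at least $q$. Hence
\begin{equation*}
E\le\frac{2q}{p}\Bigl(\frac1q+\frac{2}{pq}\Bigr)=\frac2p+\frac4{p^2}\le\frac5{16}.
\end{equation*}
The sum is at most $1/40+5/16<3/8=1-\e(p)$.

\textbf{Case 2}: Here $\e(q)\ge0.2$ and $ZZ'\ge z^2\ge40p$, so the first term is at most $0.125/p$. Also
\begin{equation*}
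E\le\frac{1.1z}{p}\cdot\frac2z=\frac{2.2}{p}.
\end{equation*}
The sum is less than $2.4/p=1-\e(p)$.
\end{proof}

\subsection{Blocks}
Let $v\in\{a,c\}$. A \textit{$v$-block of length $m$} is a word
\begin{equation*}
W=T_{v_m}^{n_m}\cdots T_{v_2}^{n_2}T_{v_1}^{n_1},
\end{equation*}
where $m$ is odd, every $n_j$ is nonzero, $v_j=v$ for odd $j$, and $v_j=b$ for even $j$. Given a curve $\gamma$, set $\gamma_0=\gamma$ and $t_0=i(\gamma,b)$, and for $1\le j\le m$ set
\begin{equation*}
\gamma_j=T_{v_j}^{n_j}(\gamma_{j-1}),\qquad t_j=|n_j|\,i(\gamma_{j-1},v_j).
\end{equation*}

\begin{lemma}\label{lem: block}
Let $W$ be a $v$-block of length $m$, and suppose $\gamma$ is led by a curve opposite to $v$. Then
\begin{enumerate}
\item $i(\gamma_{m-1},b)\le\theta\, t_m$;
\item $i(W(\gamma),b)\ge 1.7^m\, i(\gamma,b)$;
\item $W(\gamma)$ is led by $v$ with weight $t_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
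Let $p=p(v)$, and set $v_0=v_{m+1}=b$. Then $v_{j+1}=v_{j-1}$ and $i(v_j,v_{j+1})=p$ for $1\le j\le m$. Twisting about $v_j$ preserves intersection numbers with $v_j$, so
\begin{equation}\label{eq: self}
i(\gamma_j,v_j)\le t_j\qquad(0\le j\le m).
\end{equation}
Theorem \ref{thm: twist} and \eqref{eq: self} give
\begin{equation}\label{eq: step}
|\,i(\gamma_j,v_{j+1})-p\,t_j\,|\le i(\gamma_{j-1},v_{j-1})\le t_{j-1}\qquad(1\le j\le m).
\end{equation}
In particular $t_{j+1}\ge p\,t_j-t_{j-1}$ for $1\le j<m$. By Lemma \ref{lem: enter} we have $t_1>0$ and $t_0\le\theta t_1$. Since $\theta\ge1$, induction gives $t_{j-1}\le\theta t_j$ for $1\le j\le m$, and
\begin{equation}\label{eq: growth}
t_{j+1}\ge(p-\theta)\,t_j\ge1.9\,t_j\qquad(1\le j<m).
\end{equation}
Feeding this back into the recursion, and using $1/1.9<0.53$, we get
\begin{equation}\label{eq: better}
t_{j+1}\ge(p-0.53)\,t_j\qquad(2\le j<m).
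\end{equation}

Assertion (1) follows from \eqref{eq: self} and $t_{m-1}\le\theta t_m$. Taking $j=m$ in \eqref{eq: step} gives
\begin{equation*}
(p-\theta)\,t_m\le i(\gamma_m,b)\le(p+\theta)\,t_m .
\end{equation*}
This implies (L2), and (L1) is \eqref{eq: self} with $j=m$. It also gives assertion (2), since
\begin{equation*}
i(\gamma_m,b)\ge(p-\theta)^m t_1\ge\frac{(p-\theta)^m}{\theta}\,t_0\ge1.7^m\,t_0 .
\end{equation*}

It remains to check (L3). Let $u$ be opposite to $v$, and define
\begin{equation*}
\sigma_j=\frac{i(\gamma_{j-1},u)}{t_j\,i(v,u)}\qquad(1\le j\le m).
\end{equation*}
Since $t_1\ge i(\gamma,v)$, Lemma \ref{lem: enter} gives $\sigma_1\le1-\e(p)\le0.8$. By \eqref{eq: opposite} we have $i(b,u)\le i(v,u)$, so $i(v_j,u)\le i(v,u)$ for every $j$. Theorem \ref{thm: twist} then gives $i(\gamma_j,u)\le i(\gamma_{j-1},u)+t_j\,i(v,u)$, that is,
\begin{equation*}
\sigma_{j+1}\le(1+\sigma_j)\,\frac{t_j}{t_{j+1}}\qquad(1\le j<m).
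\end{equation*}
If $m>1$, then \eqref{eq: growth} gives $\sigma_2\le1.8/1.9<0.95$. If $2\le j<m$ and $\sigma_j\le0.95$, then \eqref{eq: better} and $p\ge3$ give
\begin{equation*}
\sigma_{j+1}\le\frac{1.95}{p-0.53}\le\frac{2.4}{p}\le1-\e(p)\le0.8 .
\end{equation*}
So $\sigma_j\le1-\e(p)$ for every $j\ne2$, and in particular for the odd number $j=m$. One more application of Theorem \ref{thm: twist} gives
\begin{equation*}
i(\gamma_m,u)\ge t_m\,i(v,u)-i(\gamma_{m-1},u)=(1-\sigma_m)\,t_m\,i(v,u)\ge\e(p)\,t_m\,i(v,u),
\end{equation*}
which is (L3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: free}]
Let $w$ be a nonempty freely reduced word in $T_a,T_b,T_c$. Nonzero powers of $T_b$ are nontrivial in $\Mod$, so assume that $w$ involves $T_a$ or $T_c$. Then $w$ can be written uniquely as
\begin{equation}\label{eq: word}
w=T_b^{k_r}\,W_r\,T_b^{k_{r-1}}\cdots T_b^{k_1}\,W_1\,T_b^{k_0},
\end{equation}
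where $r\ge1$, the integers $k_j$ may be zero, and $W_1,\dots,W_r$ are alternately $a$-blocks and $c$-blocks, starting with either kind. Let $m_j$ be the length of $W_j$.

Let $\gamma_w=c$ if $W_1$ is an $a$-block, and $\gamma_w=a$ otherwise. Apply the factors of \eqref{eq: word} to $\gamma_w$ from right to left. The curve $\gamma_w$ is led by itself, and a power of $T_b$ preserves the family of the leading curve. By induction using Lemma \ref{lem: block}(3), each $v$-block is therefore applied to a curve led by a curve opposite to $v$. Powers of $T_b$ also preserve intersection numbers with $b$, so Lemma \ref{lem: block}(2) gives
\begin{equation}\label{eq: exp}
i(w(\gamma_w),b)\ge1.7^{\,m_1+\cdots+m_r}\;i(\gamma_w,b)>i(\gamma_w,b).
\end{equation}
Hence $w(\gamma_w)\ne\gamma_w$, and $w$ is nontrivial in $\Mod$.
\end{proof}

\section{Undistortion in $\Mod$}

Inequality \eqref{eq: exp} bounds the number of syllables of a word in terms of its length in $\Mod$. To prove the following, we must also bound the exponents.

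\begin{thmtwo}
Under the hypotheses of Theorem \ref{thm: free}, $G$ is undistorted in $\Mod$. In particular, the membership problem for $G$ in $\Mod$ is solvable.
\end{thmtwo}

We keep the notation of section 3. Fix a finite set of curves $\mu$ containing $a,b,c$ and a complete clean marking.

\begin{lemma}\label{lem: bounded}
There is a constant $D$ with the following property. If $v\in\{a,b,c\}$ and $w$ is a freely reduced word whose leftmost syllable, if any, is not a power of $T_v$, then
\begin{equation*}
d_v(\mu,w\mu)\le D.
\end{equation*}
\end{lemma}

\begin{proof}
The empty word is covered by \eqref{eq: annular}, so assume $w$ is nonempty. We will find $\gamma\in w\mu$ and $u\in\{a,b,c\}-\{v\}$ with
\begin{equation}\label{eq: ratio}
i(\gamma,v)>0,\qquad i(\gamma,u)\le2\,i(\gamma,v).
\end{equation}

Suppose $v=b$. Write $w$ as in \eqref{eq: word}. Then $k_r=0$, and $W_r$ is a $u$-block for some $u\in\{a,c\}$. By the proof of Theorem \ref{thm: free}, $\gamma=w(\gamma_w)$ is led by $u$. So \eqref{eq: ratio} follows from (L1) and (L2).

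Suppose $v\in\{a,c\}$. Let $w'=T_vw$ and $\gamma=w(\gamma_{w'})$. In the decomposition \eqref{eq: word} of $w'$, the leftmost block is a $v$-block whose leftmost syllable is $T_v$. In the notation of Lemma \ref{lem: block} for this block, $\gamma_{m-1}=\gamma$ and $t_m=i(\gamma,v)>0$. So \eqref{eq: ratio} holds with $u=b$, by Lemma \ref{lem: block}(1) and $\theta\le2$.

Take $D_1$ large enough that Lemma \ref{lem: collar} holds for all six ordered pairs of distinct curves in $\{a,b,c\}$. Then \eqref{eq: ratio} gives $d_v(\gamma,u)\le D_1+2$. The projections of $\mu$ and $w\mu$ each have diameter at most $D_0$, so we may take $D=2D_0+D_1+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: undistorted}]
Let $w=T_{u_1}^{n_1}\cdots T_{u_s}^{n_s}$, where $u_j\in\{a,b,c\}$, $u_j\ne u_{j+1}$ and $n_j\ne0$. We must bound $\sum_j|n_j|$ by a linear function of $|w|$.

We first bound $s$. We may assume $s\ge2$, so that $w$ has the form \eqref{eq: word}. Then $s\le2(m_1+\cdots+m_r)+1$, and \eqref{eq: exp} gives
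\begin{equation*}
i(w(\gamma_w),b)\ge1.7^{(s-1)/2}.
\end{equation*}
Since $\mu$ fills $S$ and the space of projective measured laminations is compact, each generator of $\Mod$ multiplies the total intersection number of a curve with $\mu$ by a bounded factor. Hence $i(w(\gamma_w),b)$ is at most exponential in $|w|$, and there is a constant $K'$, independent of $w$, with
\begin{equation}\label{eq: s}
s\le K'|w|+K'.
\end{equation}

Next write $w=g_j\,T_{u_j}^{n_j}\,h_j$, where $g_j$ is the product of the first $j-1$ syllables, and let $\delta_j=g_j(u_j)$. The twists $T_{\delta_j}=g_jT_{u_j}g_j^{-1}$ are distinct reduced words. By Theorem \ref{thm: free}, the curves $\delta_1,\dots,\delta_s$ are therefore distinct.

Lemma \ref{lem: bounded} applies, with $v=u_j$, to both $g_j^{-1}$ and $h_j$. By equivariance, the triangle inequality and \eqref{eq: annular},
\begin{equation*}
\begin{split}
d_{\delta_j}(\mu,w\mu)&=d_{u_j}(g_j^{-1}\mu,\,T_{u_j}^{n_j}h_j\mu)\\
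&\ge d_{u_j}(\mu,T_{u_j}^{n_j}\mu)-d_{u_j}(\mu,g_j^{-1}\mu)-d_{u_j}(\mu,h_j\mu)\\
&\ge|n_j|-D_0-2D .
\end{split}
\end{equation*}
Summing over $j$ and applying Theorem \ref{thm: MM} gives
\begin{equation*}
\sum_{j=1}^s|n_j|\le K|w|+K+(L+D_0+2D)\,s .
\end{equation*}
By \eqref{eq: s}, the right side is bounded by a linear function of $|w|$. So $G$ is undistorted.

To decide whether a given $g\in\Mod$ lies in $G$, it now suffices to compare $g$ with the finitely many words in $T_a,T_b,T_c$ whose length is within this linear bound. This is possible because $\Mod$ has solvable word problem \cite{FM}.
\end{proof}

\section{Orbits of Normal Subgroups}

An orbit of a normal subgroup is closed under moves. A lower bound for intersection numbers within the orbit therefore survives reduction.

\begin{thm}\label{thm: normal}
Let $N$ be a normal subgroup of $\Mod$ and let $\mathcal{O}$ be the $N$-orbit of a curve. Suppose that distinct curves in $\mathcal{O}$ meet at least $\kappa$ times, and let $a,b,c\in\mathcal{O}$.
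\begin{enumerate}
\item If $\kappa\ge3$, then either $\langle T_a,T_b,T_c\rangle$ is free, or moves take $a,b,c$ to a triple with all intersection numbers less than $40$.
\item If $\kappa\ge8$, then $\langle T_a,T_b,T_c\rangle$ is free.
\end{enumerate}
\end{thm}

\begin{proof}
If $a=f(b)$ with $f\in N$, then $T_b^k(a)=(T_b^kfT_b^{-k})(b)\in\mathcal{O}$. So by Lemma \ref{lem: reduce} we may assume that the triple is reduced. If two of its curves coincide, then the group is generated either by one twist or by two twists whose curves meet at least twice, and it is free by \cite{I, HT}. Otherwise $x\ge\kappa$, and both assertions follow from Theorem \ref{thm: free}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: johnson}]
We use two results of Farb, Leininger and Margalit \cite{FLM}. Let $S$ be closed of genus at least $2$, and let $f\in\Mod$ and a curve $\gamma$ satisfy $f(\gamma)\ne\gamma$. If $f$ lies in the Johnson kernel, then $i(\gamma,f(\gamma))\ge4$. If $f$ lies in the $k$th term of the Johnson filtration, then $i(\gamma,f(\gamma))\ge B(k)$, where $B(k)$ is independent of $S$ and tends to infinity with $k$. Part (1) now follows from Theorem \ref{thm: normal}(1). Part (2) follows from Theorem \ref{thm: normal}(2) for any $k$ with $B(k)\ge8$.
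\end{proof}

\end{document}
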